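# A Kinematic Inequality for Betti Numbers of Gaussian Excursions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The mean Euler characteristic of a Gaussian excursion set, per unit volume, is a Hermite function of the level $u$, whatever the covariance. It solves $y''+uy'+dy=0$. We prove that every mean Betti number of every smooth isotropic Gaussian field in dimension $d\ge3$ satisfies $y''+uy'+dy\ge0$. This holds at all levels, with no positivity, decay or local condition on the covariance. It yields an integral formula for each Betti curve, in which the covariance enters only through positive measures obeying an exact sum rule. We deduce that the Euler characteristic heuristic of the sparse regime holds in a monotone, non-asymptotic form beyond the largest Hermite zero. We also show that each homological degree carries at least one full lobe of the Euler curve, on average in every dimension and pointwise in dimensions three and four. The proofs combine the Mayer–Vietoris sequence with a rescaling of the field that raises all of its correlations.

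## 1. Introduction

The topology of a random field is commonly summarised by the Betti numbers of its excursion sets, plotted against the level. In three dimensions, these *Betti curves* count components, tunnels and voids. For Gaussian fields, their alternating sum is known exactly from the Gaussian kinematic formula [2]. The individual curves are non-local and depend on the whole covariance function. Describing them is a long-standing problem [1, 10].

Quantitative results have mostly come from the sparse regime, where the level tends to infinity. Thoppe and Krishnan [21] found the asymptotics and limit laws of all Betti numbers for lattice fields, under positivity and local conditions on the covariance. In the continuum, Gayet [10] showed that the mean number of components is asymptotic to the mean Euler characteristic and that the other Betti numbers are exponentially smaller. The level at which such estimates become effective depends on the field.

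At a fixed level, there are laws of large numbers [15, 22] and central limit theorems [6, 13], but their constants are implicit. Bounds on these constants come from critical point counts and from barrier constructions; see [4, 11, 19]. Monotonicity over certain ranges of levels is known for planar fields [5].

Simulations suggest more structure. In dimension $d$, the Euler curve has $d$ lobes of alternating sign, and the $k$-th Betti curve appears to sit on the $k$-th lobe [16, 17]. Moreover, giant $k$-cycles appear close to the zeros separating the lobes [8]. The kinematic formula alone does not explain this. In fact, it does not rule out that most degrees contribute nothing.

In this paper, we obtain a law for the individual Betti curves which, like the kinematic formula, holds at every level and does not involve the covariance.

Formally, let $X$ be a centred stationary Gaussian field on $\mathbb R^d$, $d\ge2$, with covariance $\rho(x)=\mathbb E[X(0)X(x)]$. Our assumptions are listed in Table 1.

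| Id | Assumption | Type |
|---|---|---|
| $A_0$ | $\rho\in C^\infty$, $\rho(0)=1$ and $\mathrm{Cov}[\nabla X(0)]=I$ | Smoothness, normalisation |
| $A_1$ | $r\mapsto(1-\rho(rx))/r^2$ is non-increasing on $(0,\infty)$ for each $x$ | Shape |
| $A_2$ | $X$ is isotropic and $d\ge3$ | Symmetry |

*Table 1. Assumptions. By Lemma A.1, $A_2$ implies $A_1$.*

For a function $f$ and a box $B$, let $\mathcal A_f(B;u)=\{x\in B:f(x)\ge u\}$. We omit the subscript when $f=X$. Let $b_k$ denote the $k$-th Betti number over any fixed field. The Betti curves are
$$\beta_k(u):=\lim_{n\to\infty}(2n)^{-d}\,\mathbb E\,b_k\big(\mathcal A([-n,n]^d;u)\big),\qquad 0\le k<d .$$
These limits exist and are Lipschitz in $u$ (Lemma 3.1). With $\varphi$ the standard normal density and $H_j$ the probabilists' Hermite polynomials, the kinematic formula reads
$$\chi(u):=\sum_k(-1)^k\beta_k(u)=(2\pi)^{-d/2}H_{d-1}(u)\varphi(u).\tag{1.1}$$
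Thus $\mathcal L\chi=0$, where
$$\mathcal Ly:=y''+uy'+dy .$$
Define the alternating tails $\tau_k:=\beta_k-\beta_{k+1}+\beta_{k+2}-\cdots$. Then $\tau_0=\chi$, $\tau_d=0$ and $\beta_k=\tau_k+\tau_{k+1}$.

**Theorem 1.1 (Kinematic Inequality).** *Suppose $A_0$ and $A_1$ hold. Then $\mathcal L\tau_k\ge0$ on $\mathbb R$, in the sense of distributions, for every $k$. In particular,*
$$\beta_k''+u\beta_k'+d\,\beta_k\ge0,\qquad 0\le k<d .$$

To integrate this inequality, define the *envelope* $\Lambda>0$ and the continuous *phase* $\theta$ of the Euler curve by
$$\Lambda(u)e^{i\theta(u)}:=\frac{i^d}{\pi(2\pi)^{d/2}}\int_0^\infty s^{d-1}e^{-s^2/2-isu}\,ds,\qquad\theta(+\infty)=0.\tag{1.2}$$
These depend only on $d$. By Lemma A.2, $\chi=\Lambda\sin\theta$, and $\theta$ decreases from $d\pi$ to $0$ as $u$ runs over $\mathbb R$.

**Theorem 1.2 (Formula for the Betti Curves).** *Suppose $A_0$ and $A_1$ hold. Set $\nu_0=\delta_0$ and $\nu_d=\delta_{d\pi}$. There are finite positive measures $\nu_1,\dots,\nu_{d-1}$ on $(0,d\pi)$ such that, for all $u$ and $0\le k<d$,*
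$$\beta_k(u)=\Lambda(u)\int_{[0,\theta(u)]}\sin\big(\theta(u)-s\big)\,(\nu_k+\nu_{k+1})(ds).\tag{1.3}$$
*These measures obey the sum rule*
$$\int e^{is}\,\nu_k(ds)=(-1)^k,\qquad 0\le k\le d.\tag{1.4}$$

Let $z_1>\dots>z_{d-1}$ be the zeros of $H_{d-1}$, and set $z_0=\infty$ and $z_d=-\infty$. The $k$-th *lobe* is the restriction of $|\chi|$ to $I_k:=(z_{k+1},z_k)$. If every $\nu_k$ were the unit mass at $k\pi$, then (1.3) would say that $\beta_k$ equals the $k$-th lobe. The sum rule says that the true measures always have the same Fourier coefficient as these unit masses.

Let $\zeta>z_1$ be the largest zero of $H_d$.

**Theorem 1.3 (Shape of the Betti Curves).** *Suppose $A_0$ and $A_1$ hold, and let $0\le k<d$.*

1. *Sparse regime. On $(z_1,\infty)$, the ratios $\tau_k/\chi$ and $\beta_k/\chi$ are non-negative and non-increasing. In particular, $\beta_0/\chi$ decreases to $1$. On this interval, $\beta_0-\beta_1+\dots+(-1)^k\beta_k$ is at least $\chi$ for even $k$ and at most $\chi$ for odd $k$.*
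2. *Peaks. The curve $\beta_k$ is non-decreasing on $(-\infty,-\zeta]$ and non-increasing on $[\zeta,\infty)$. The curve $\beta_0$ attains its maximum in $[0,\zeta]$.*
3. *One lobe per degree. With the weight $\omega:=|\theta'|/\Lambda$,*
$$\int_{\mathbb R}\beta_k\,\omega\,du\ \ge\ \int_{I_k}|\chi|\,\omega\,du=2 .$$
4. *Pointwise bound. If $d\le4$, or if $k\in\{0,d-1\}$, then $\beta_k\ge|\chi|$ on $I_k$.*

Our last result compares different dimensions. A superscript $\flat$ marks quantities defined from the restriction of $X$ to a hyperplane. By (1.1), $\chi=-(2\pi)^{-1/2}(\chi^\flat)'$. This identity also survives as an inequality.

**Theorem 1.4 (Hyperplane Sections).** *Suppose $A_0$ and $A_2$ hold. Then, for $1\le k<d$ and almost every $u$,*
$$\tau_k(u)\ge-(2\pi)^{-1/2}(\tau_k^\flat)'(u).$$
*Consequently, $\beta_k/\chi\ge\beta_k^\flat/\chi^\flat$ on $(z_1,\infty)$ for $0\le k\le d-2$, and $\beta_{d-2}\ge\beta_{d-1}$ on $[0,\infty)$.*

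Some remarks are in order.

**$\mathcal R_1$.** Assumption $A_2$ covers oscillating and long-range covariances, monochromatic waves included. Ergodicity is not required. Assumption $A_1$ also holds for planar sections of such fields and for anisotropic mixtures of Gaussian kernels. It fails for the planar monochromatic wave.

**$\mathcal R_2$.** For $d=3$, we have $z_1=1$ and $\zeta=\sqrt3$. So, for every power spectrum, the relative error in replacing the number of components by the Euler characteristic decreases from level $1$ onwards. Also, the component curve peaks between $0$ and $\sqrt3$. This agrees with the simulations in [16, 17].

**$\mathcal R_3$.** In [21], the width of the vanishing transition is read off from an asymptotic formula for the mean. For the bulk mean, Theorem 1.3.1 bounds this width without such a formula. If $u_n\to\infty$ and $(2n)^d\beta_k(u_n)=1$, then $(2n)^d\beta_k(u_n+x/u_n)$ is at most $e^{-x}+o(1)$ for $x\ge0$ and at least $e^{-x}+o(1)$ for $x\le0$.

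**$\mathcal R_4$.** The barrier method gives explicit lower bounds at level zero that are doubly exponentially small in $d$; see [10, 11]. The bound in Theorem 1.3.3 is averaged over levels, but it has the full size of the Euler characteristic in every degree.

**$\mathcal R_5$.** We borrow several ideas. The monotonicity of supermodular functions of Gaussian vectors in the correlations extends Slepian's lemma [18] and is found in [7, 14]. Lemma 4.2 is the interleaving argument of persistent homology [9]. Lemma 3.3 combines the counting of tangency points [19] with the monotone dependence of a conditioned field on the level [5, 20]. To our knowledge, Theorems 1.1–1.4 are new.

*Structure of the Paper:* Section 2 collects standard facts. Section 3 states four intermediate results and derives the theorems from them. Section 4 contains the deterministic arguments, and Section 5 proves the central rescaling inequality. The other intermediate results are proved in Section 6. Section 7 discusses open questions, and the Appendix contains three elementary lemmas.

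## 2. Background

### 2.1. Topological Background

For a compact set, $b_k$ is the dimension of its $k$-th Čech cohomology group. The Mayer–Vietoris sequence is then available for any two compact sets. For excursion sets at non-critical levels, these numbers agree with those of singular homology. We write
$$s_k:=b_k-b_{k-1}+\dots+(-1)^kb_0 .$$
The mean density of $s_k$ is
$$\sigma_k:=\beta_k-\beta_{k-1}+\dots+(-1)^k\beta_0=\tau_{k+1}+(-1)^k\chi.\tag{2.1}$$

A box $B$ is the disjoint union of its open faces, including its interior and its vertices. A *critical point* of $f$ on $B$ is a point $x$ of an open face $F$ at which the tangential gradient $\nabla_Ff$ vanishes. Its *index* is the number of positive eigenvalues of $\nabla_F^2f(x)$. It is *outward* if $f$ decreases along every inward coordinate direction normal to $F$.

The function $f$ is *Morse* on $B$ if, at each critical point, $\nabla_F^2f$ is invertible and these normal derivatives are non-zero. We write $N_f(B)$ for the number of critical points.

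**Fact 2.1** ([12]; [2, Chapter 9]). *Let $f$ be Morse on $B$, and let $v<u$ be non-critical levels. Up to homotopy, $\mathcal A_f(B;v)$ is obtained from $\mathcal A_f(B;u)$ by attaching one $j$-cell for each outward critical point of index $j$ with value in $(v,u)$.*

Attaching a $j$-cell either raises $b_j$ by one or lowers $b_{j-1}$ by one.

### 2.2. Probabilistic Background

**Fact 2.2** ([3, Theorems 6.2, 6.4 and Propositions 6.5, 6.11]). *Let $\Xi:F\to\mathbb R^m$ be a Gaussian field with $C^2$ paths on an open set $F\subset\mathbb R^j$. Suppose each $\Xi(x)$ is non-degenerate, with density $p_x$.*

1. *If $m>j$, then almost surely $\Xi$ has no zeros.*
2. *If $m=j$, then almost surely all its zeros are non-degenerate, and*
$$\mathbb E\sum_{x:\,\Xi(x)=0}G(x)=\int_F\mathbb E\big[\,|\det D\Xi(x)|\,G(x)\ \big|\ \Xi(x)=0\big]\,p_x(0)\,dx .$$
*Here $G(x)$ is any non-negative Borel function of $x$ and of continuous fields that are jointly Gaussian with $\Xi$.*

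This Kac–Rice formula is stated in [3] for bounded continuous $G$. It extends to Borel $G$ because both sides are measures.

Call a Gaussian field $Y$ with $C^3$ paths *$K$-regular* on $B$ if, at each point of $B$:

- the covariance matrix of $(Y,\nabla Y)$ is at least $K^{-1}I$;
- all derivatives of order at most two have second moments at most $K$.

Call it *regular* if this holds for some $K$. By Fact 2.2, a regular field is almost surely Morse on $B$, and any given level is almost surely non-critical. Under $A_0$, the field $X$ is regular, and for a box with side lengths $\ell_i$,
$$\mathbb E\sum_kb_k(\mathcal A(B;u))\le\mathbb E\,N_X(B)\le C\prod_i(1+\ell_i).\tag{2.2}$$

## 3. Outline of Proof of Key Results

We first record the basic properties of the Betti curves.

**Lemma 3.1.** *Suppose $A_0$ holds. The limit defining $\beta_k(u)$ exists uniformly in $u$. Each $\beta_k$ is Lipschitz and integrable, and (1.1) holds. Moreover:*

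1. *$\beta_k=o(\chi)$ as $u\to+\infty$ if $k\ge1$, and $\beta_k=o(|\chi|)$ as $u\to-\infty$ if $k\le d-2$;*
2. *$\beta_k(u)=\beta_{d-1-k}(-u)$.*

Our main idea is to compare $X$ with
$$X^{(r)}(x):=\sqrt{1-r^{-2}}\,Z+r^{-1}X(rx),\qquad r\ge1,\tag{3.1}$$
where $Z$ is an independent standard normal variable. The value and gradient of $X^{(r)}$ at a point have the same law as those of $X$. Under $A_1$, its correlations are at least those of $X$. Yet its excursion sets are just rescaled excursion sets of $X$ at a random level. This leads to the following inequality, which holds in every finite window.

**Proposition 3.2.** *Suppose $A_0$ and $A_1$ hold. For every box $B$, all $k$ and $u$, and all $r\ge1$,*
$$\mathbb E\,s_k\big(\mathcal A(B;u)\big)\le\mathbb E\,s_k\Big(\mathcal A\big(rB;\,ru-\sqrt{r^2-1}\,Z\big)\Big).$$

Two further results are needed for Theorems 1.3 and 1.4.

**Lemma 3.3.** *Suppose $A_0$ holds. Then $\beta_{d-1}/\varphi$ is non-increasing on $\mathbb R$.*

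**Proposition 3.4.** *Suppose $A_0$ and $A_2$ hold. For $0\le k\le d-2$ and every non-negative $g\in C_c^\infty(\mathbb R)$,*
$$\int g\,\sigma_k\,du\ge(2\pi)^{-1/2}\int g'\,\sigma_k^\flat\,du .$$

We now derive the theorems from these results.

*Proof of Theorem 1.1.* Apply Proposition 3.2 with $B=[-n,n]^d$ and $r=e^t$. Divide by $(2n)^d$ and let $n\to\infty$. The uniform convergence in Lemma 3.1 gives
$$\sigma_k(u)\le e^{dt}\,\mathbb E\,\sigma_k\big(e^tu-\sqrt{e^{2t}-1}\,Z\big).$$
Let $P_tg(v):=\mathbb E\,g(e^{-t}v+\sqrt{1-e^{-2t}}Z)$ be the Ornstein–Uhlenbeck semigroup. Integrating against a non-negative $g\in C_c^\infty(\mathbb R)$ and changing variables, we get
$$\int\sigma_k\,\frac{e^{(d-1)t}P_tg-g}{t}\,dv\ge0 .$$
As $t\downarrow0$, the quotient converges boundedly to $g''-vg'+(d-1)g$, which is the formal adjoint of $\mathcal L$ applied to $g$. Since $\sigma_k$ is integrable, $\mathcal L\sigma_k\ge0$. The theorem now follows from (2.1) and $\mathcal L\chi=0$. ∎

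*Proof of Theorem 1.2.* Fix $1\le k<d$. Define $T$ on $(0,d\pi)$ by $\tau_k=\Lambda\cdot(T\circ\theta)$. By Theorem 1.1 and Lemma A.2, $\nu_k:=T''+T$ is a positive Radon measure on $(0,d\pi)$.

Lemma 3.1.1 gives $T(\vartheta)=o(\vartheta)$ as $\vartheta\downarrow0$. The function $T(\vartheta)+\int_0^\vartheta(\vartheta-s)T(s)\,ds$ has second derivative $\nu_k$. It is therefore convex, and it is $o(\vartheta)$, so its derivative tends to $0$ at the origin. Hence $\nu_k$ is finite near $0$, and $T(0+)=T'(0+)=0$. Variation of constants gives
$$T(\vartheta)=\int_0^\vartheta\sin(\vartheta-s)\,\nu_k(ds).\tag{3.2}$$
The same formula represents $\tau_0=\chi$ and $\tau_d=0$, with $\nu_0=\delta_0$ and $\nu_d=\delta_{d\pi}$. Since $\beta_k=\tau_k+\tau_{k+1}$, we obtain (1.3).

Next, $\tau_k-(-1)^k\chi=\sigma_{k-1}$ involves only $\beta_0,\dots,\beta_{k-1}$. By Lemma 3.1.1, it is $o(|\chi|)$ as $u\to-\infty$. That is, $T(\vartheta)-(-1)^k\sin\vartheta=o(d\pi-\vartheta)$ as $\vartheta\uparrow d\pi$. The argument above, applied at this endpoint, shows that $\nu_k$ is finite near $d\pi$ and that
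$$T(\vartheta)-(-1)^k\sin\vartheta=\int_\vartheta^{d\pi}\sin(s-\vartheta)\,\nu_k(ds).$$
Subtracting this from (3.2) gives $(-1)^k\sin\vartheta=\int\sin(\vartheta-s)\,\nu_k(ds)$ for all $\vartheta\in(0,d\pi)$. This is (1.4). ∎

*Proof of Theorem 1.3.* We treat each statement in turn.

- *Statement 1.* The range $u>z_1$ corresponds to $\vartheta\in(0,\pi)$. There, the function
$$\mathbf 1[s\le\vartheta]\,\frac{\sin(\vartheta-s)}{\sin\vartheta}=\mathbf 1[s\le\vartheta]\,(\cos s-\sin s\cot\vartheta)$$
is non-negative and non-decreasing in $\vartheta$. Since $\theta$ is decreasing, (3.2) gives the claims about the ratios. The limit of $\beta_0/\chi$ follows from Lemma 3.1.1. The alternating bounds follow from (2.1) and $\tau_{k+1}\ge0$.

- *Statement 2.* On $[\zeta,\infty)$, both $\chi$ and $\beta_k/\chi$ are non-negative and non-increasing, and hence so is $\beta_k$. Lemma 3.1.2 transfers this to $(-\infty,-\zeta]$. By Lemmas 3.3 and 3.1.2, $\beta_0/\varphi$ is non-decreasing. Therefore $\beta_0$ is non-decreasing on $(-\infty,0]$.

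- *Statement 3.* By (1.3) and Fubini's theorem,
$$\int\beta_k\,\omega\,du=\int\big(1-\cos(d\pi-s)\big)\,(\nu_k+\nu_{k+1})(ds).$$
By (1.4), the cosine term integrates to zero, and each of the two measures has mass at least $1$. On the other hand, $\int_{I_k}|\chi|\,\omega\,du=\int_{k\pi}^{(k+1)\pi}|\sin\vartheta|\,d\vartheta=2$.

- *Statement 4.* By Lemma 3.1.2, we may assume $k\le(d-1)/2$. The case $k=0$ is part of Statement 1. If $d=3$ and $k=1$, then $\beta_1-|\chi|=\beta_0+\beta_2$ on $I_1$. If $d=4$ and $k=1$, then $I_1=(0,\sqrt3)$, and there $\beta_1-|\chi|=\beta_0+\beta_2-\beta_3$. For $u\ge0$, Lemma 3.3 gives $\beta_3(u)\le\beta_3(-u)=\beta_0(u)$, which finishes the proof. ∎

*Proof of Theorem 1.4.* The first claim follows from Proposition 3.4, (2.1) and $\chi=-(2\pi)^{-1/2}(\chi^\flat)'$.

The restricted field satisfies $A_0$ and $A_1$ in dimension $d-1$, and $z_1$ exceeds the largest zero of $H_{d-2}$. By Theorem 1.3.1, $q:=\tau_k^\flat/\chi^\flat$ is non-increasing on $(z_1,\infty)$. Hence, on this interval,
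$$\tau_k\ge-(2\pi)^{-1/2}(q\chi^\flat)'\ge q\chi .$$
For $k=0$, the outer inequality is an equality. Adding the inequalities for $k$ and $k+1$ gives the second claim.

Finally, Lemma 3.3 in dimension $d-1$ gives $-(\beta_{d-2}^\flat)'\ge u\beta_{d-2}^\flat$. Since $\tau_{d-2}^\flat=\beta_{d-2}^\flat$, we get $\beta_{d-2}-\beta_{d-1}=\tau_{d-2}\ge0$ for $u\ge0$. ∎

## 4. Key Properties of Excursion Sets in a Box

This section is deterministic. The first lemma says that $s_k$ is supermodular.

**Lemma 4.1.** *Let $A$ and $A'$ be compact sets. If $A$, $A'$, $A\cup A'$ and $A\cap A'$ have finite Betti numbers, then*
$$s_k(A\cup A')+s_k(A\cap A')\ge s_k(A)+s_k(A').$$

*Proof.* Truncate the Mayer–Vietoris sequence at the image of the connecting map $\check H^k(A\cap A')\to\check H^{k+1}(A\cup A')$. The alternating sum of the dimensions in an exact sequence is zero. So the left side minus the right side equals the rank of this map. ∎

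Suppose $\psi,\psi'\ge0$ and $\psi\psi'\equiv0$. Then the maximum of $f+\psi$ and $f+\psi'$ is $f+\psi+\psi'$, and their minimum is $f$. Write $s_k(f)$ for $s_k(\mathcal A_f(B;u))$. Whenever the Betti numbers involved are finite, Lemma 4.1 gives
$$s_k(f+\psi+\psi')+s_k(f)\ge s_k(f+\psi)+s_k(f+\psi').\tag{4.1}$$

**Lemma 4.2.** *Let $f$ and $h$ be Morse on $B$, with $\sup_B|f-h|\le\eta$. Let $u$ be non-critical for both. Then $|b_k(\mathcal A_f(B;u))-b_k(\mathcal A_h(B;u))|$ is at most the total number of critical points of $f$ and of $h$ with values in $[u-\eta,u+\eta]$.*

*The same holds if $B=S\times[0,\delta]$ and $h$ is the pull-back of a Morse function on $S$, with the critical points of $h$ counted on $S$.*

*Proof.* Increase $\eta$ slightly, so that $u\pm\eta$ are non-critical and no new critical values enter the interval. Consider the maps
$$H_k(\mathcal A_f(B;u+\eta))\to H_k(\mathcal A_f(B;u))\to H_k(\mathcal A_f(B;u-\eta)).$$
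Suppose $p$ cells are attached in the first step and $q$ in the second. The first map has cokernel of dimension at most $p$, and the second has kernel of dimension at most $q$. So the composite has rank at least $b_k(\mathcal A_f(B;u))-p-q$. The composite factors through $H_k(\mathcal A_h(B;u))$, which gives one inequality. Exchanging $f$ and $h$ gives the other.

In the second case, the excursion sets of $h$ are products of excursion sets in $S$ with $[0,\delta]$, and the same argument applies. ∎

## 5. The Rescaling Inequality

Fix $B$, $u$ and $k$, and let $\|\cdot\|$ be the supremum norm on $B$. Betti numbers are not continuous in this norm, so we cannot simply discretise the field and compare Gaussian vectors. Moreover, (4.1) says nothing about perturbations with overlapping supports.

We therefore split the change in covariance into two parts. The part away from the diagonal is handled by (4.1). The part near the diagonal has no effect in the limit, because the change vanishes there to fourth order.

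Call a family $(w_\varepsilon)$ of smooth centred Gaussian fields *negligible* if, uniformly on $B$ as $\varepsilon\to0$, the variances of $w_\varepsilon$ and $\nabla w_\varepsilon$ tend to zero and those of $\nabla^2w_\varepsilon$ stay bounded. The Sobolev embedding $W^{1,p}(B)\subset L^\infty(B)$, $p>d$, then gives $\mathbb E\|w_\varepsilon\|^2\to0$.

**Lemma 5.1.** *Let $Y$ be centred and regular. Let $(w_\varepsilon)$ be negligible and independent of $Y$. Then $\mathbb E\,s_k(Y+w_\varepsilon)\to\mathbb E\,s_k(Y)$.*

*Proof.* Let $V$ be either $Y$ or $Y+w_\varepsilon$. It is $K$-regular with $K$ independent of $\varepsilon$. By Lemma 4.2, it suffices to show that the mean number of critical points $x$ of $V$ with $|V(x)-u|\le\|w_\varepsilon\|$ tends to zero.

By Fact 2.2 and the Cauchy–Schwarz inequality, a face $F$ contributes at most
$$C\sup_{x\in F}\ \mathbb P\big\{|V(x)-u|\le\|w_\varepsilon\|\ \big|\ \nabla_FV(x)=0\big\}^{1/2}.$$
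Under this conditioning, $V(x)$ has a uniformly bounded density. The conditioning also does not increase $\mathbb E\|w_\varepsilon\|^2$. Indeed, $w_\varepsilon$ is the sum of its conditioned version and an independent centred field, so Jensen's inequality applies.

The probability is therefore at most $C\eta+\eta^{-2}\,\mathbb E\|w_\varepsilon\|^2$ for every $\eta>0$. Let $\varepsilon\to0$ and then $\eta\to0$. ∎

Call a kernel on $B\times B$ *separated* if it is a finite sum $\sum_{i,j}c_{ij}\psi_i(x)\psi_j(y)$ such that:

- the functions $\psi_i$ are smooth, non-negative and not identically zero;
- the matrix $c$ is symmetric, with non-negative entries;
- $c_{ij}=0$ unless $\psi_i\psi_j\equiv0$.

**Lemma 5.2.** *Let $Y_0$ and $Y_1$ be centred and regular. If the covariance of $Y_1$ minus that of $Y_0$ is separated, then $\mathbb E\,s_k(Y_0)\le\mathbb E\,s_k(Y_1)$.*

*Proof.* Take the two fields to be independent, and set $Y_t=\sqrt{1-t}\,Y_0+\sqrt t\,Y_1$. For a vector $a$, let
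$$G_t(a):=\mathbb E\,s_k\Big(Y_t+\sum_ia_i\psi_i\Big).$$
By Facts 2.1 and 2.2, $G_t$ grows at most polynomially. If $c_{ij}>0$ and $h>0$, then (4.1) gives
$$G_t(a+he_i+he_j)+G_t(a)\ge G_t(a+he_i)+G_t(a+he_j).$$
Let $\gamma_\Sigma$ be the centred Gaussian density with a positive definite covariance $\Sigma$. The smooth function $G_t*\gamma_\Sigma$ inherits the last inequality. Hence, whenever $c_{ij}>0$,
$$\int G_t\,\partial_i\partial_j\gamma_\Sigma=\partial_i\partial_j(G_t*\gamma_\Sigma)(0)\ge0 .$$

Fix $\varepsilon>0$. Choose $\lambda_0>0$ so that $\varepsilon I+\lambda c$ is positive definite for $0\le\lambda\le\lambda_0$. Since $\partial_\lambda\gamma_{\varepsilon I+\lambda c}=\frac12\sum c_{ij}\partial_i\partial_j\gamma_{\varepsilon I+\lambda c}$, we obtain, for $\lambda\le\min\{\lambda_0,1-t\}$,
$$\int G_t\,\gamma_{\varepsilon I}\le\int G_t\,\gamma_{\varepsilon I+\lambda c}=\int G_{t+\lambda}\,\gamma_{\varepsilon I}.$$
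The equality holds because both sides are means of $s_k$ for centred Gaussian fields with the same covariance on $B$.

After finitely many such steps, we get $\int G_0\gamma_{\varepsilon I}\le\int G_1\gamma_{\varepsilon I}$. Now let $\varepsilon\to0$ and use Lemma 5.1. ∎

**Lemma 5.3.** *Let $\Delta\ge0$ be smooth and even on $\mathbb R^d$, with $\Delta(x)=O(|x|^4)$ as $x\to0$. There are negligible families $(w_\varepsilon^+)$ and $(w_\varepsilon^-)$, with covariances $Q_\varepsilon^\pm$, such that*
$$\Delta(x-y)-Q_\varepsilon^+(x,y)+Q_\varepsilon^-(x,y)$$
*is separated for each $\varepsilon\in(0,1]$.*

*Proof.* Let $\eta:\mathbb R^d\to[0,1]$ be smooth, even, compactly supported and equal to $1$ on the unit ball. Write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1(x)=\eta(x/\varepsilon)\Delta(x)$.

*Near the diagonal.* We have $\Delta_1(x)=\varepsilon^4D_\varepsilon(x/\varepsilon)$, where $D_\varepsilon(y)=\varepsilon^{-4}\eta(y)\Delta(\varepsilon y)$. By Taylor's theorem, the functions $D_\varepsilon$ are bounded in every $C^m$ norm, uniformly in $\varepsilon$. They also have a common compact support. Their Fourier transforms are therefore real, even and rapidly decreasing, uniformly in $\varepsilon$.

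Splitting these transforms into positive and negative parts, we write $D_\varepsilon$ as the difference of the covariances of two smooth stationary Gaussian fields $g_\varepsilon^\pm$. Each derivative of these fields has uniformly bounded variance. So the fields $\varepsilon^2g_\varepsilon^\pm(\cdot/\varepsilon)$ are negligible, and the difference of their covariances is $\Delta_1(x-y)$.

*Away from the diagonal.* The function $\Delta_2$ is smooth, non-negative and zero on $\{|x|\le\varepsilon\}$. Let $\kappa_\delta\ge0$ be a smooth mollifier supported in the ball of radius $\delta<\varepsilon/2$. Consider the kernel
$$h^{2d}\sum_{a,b\in h\mathbb Z^d}\Delta_2(a-b)\,\kappa_\delta(x-a)\,\kappa_\delta(y-b).$$
Only finitely many terms are non-zero on $B\times B$, and each has $|a-b|>2\delta$. So this kernel is separated. Letting $h\to0$ and then $\delta\to0$, it converges to $\Delta_2(x-y)$ locally in every $C^m$ norm.

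*The remainder.* Let $R(x,y)$ be $\Delta_2(x-y)$ minus this kernel, multiplied by $\xi(x)\xi(y)$ for a fixed smooth cutoff $\xi$ that equals $1$ near $B$. Expand the symmetric kernel $R$ in the real Fourier basis $(e_\alpha)$ of a large torus. Its coefficients $r_{\alpha\alpha'}$ are symmetric and rapidly decreasing, so
$$R=\sum_{\alpha,\alpha'}\frac{r_{\alpha\alpha'}}4\Big[(e_\alpha+e_{\alpha'})^{\otimes2}-(e_\alpha-e_{\alpha'})^{\otimes2}\Big].$$
Sorting the terms by sign expresses $R$ as a difference of two smooth covariances. For the corresponding Gaussian fields, the derivatives of order at most two have variances at most $C\|R\|_{C^{2d+5}}$. Choose $\delta$ and $h$ so that this is at most $\varepsilon$. Adding these fields, independently, to those of the first step gives $w_\varepsilon^\pm$. ∎

*Proof of Proposition 3.2.* The covariance of the field $X^{(r)}$ in (3.1) exceeds that of $X$ by
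$$\Delta(x)=\big(1-\rho(x)\big)-r^{-2}\big(1-\rho(rx)\big).$$
By $A_1$, $\Delta\ge0$. By $A_0$, $1-\rho(x)=|x|^2/2+O(|x|^4)$, so $\Delta(x)=O(|x|^4)$.

Take $w_\varepsilon^\pm$ from Lemma 5.3, independent of $X$ and $Z$. Lemma 5.2 gives
$$\mathbb E\,s_k(X+w_\varepsilon^+)\le\mathbb E\,s_k(X^{(r)}+w_\varepsilon^-).$$
By Lemma 5.1, $\mathbb E\,s_k(X)\le\mathbb E\,s_k(X^{(r)})$. Finally, the dilation $x\mapsto rx$ maps $\mathcal A_{X^{(r)}}(B;u)$ onto $\mathcal A(rB;ru-\sqrt{r^2-1}\,Z)$. ∎

## 6. Completing the Proofs

*Proof of Lemma 3.1.* We first show that the limit exists. Let $m(B)=\mathbb E\,b_k(\mathcal A(B;u))$. Suppose a coordinate hyperplane cuts $B$ into boxes $B_1$ and $B_2$ with common face $S$. By Mayer–Vietoris and (2.2),
$$|m(B)-m(B_1)-m(B_2)|\le\mathbb E\,N_X(S).$$
Write $m(\ell)$ for a cube of side $\ell\ge1$. Cut a cube of side $\ell'\ge\ell$ into $\lfloor\ell'/\ell\rfloor^d$ cubes of side $\ell$ and at most $d$ slabs of thickness less than $\ell$. Using (2.2) for the cuts and for the slabs, we get
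$$\Big|\frac{m(\ell')}{\ell'^d}-\frac{m(\ell)}{\ell^d}\Big|\le\frac C\ell+\frac{C\ell}{\ell'},$$
with $C$ independent of $u$. So the limit exists, uniformly in $u$.

Next, the matrix $W:=\nabla^2X(0)+X(0)I$ is independent of $(X(0),\nabla X(0))$. By Fact 2.2, the interior critical points of index $j$ have intensity
$$c_j(v)=(2\pi)^{-d/2}\varphi(v)\,\mathbb E\big[\,|\det(W-vI)|\,;\ W-vI\text{ has }j\text{ positive eigenvalues}\big]$$
per unit volume and unit level. Critical points on the boundary of $[-n,n]^d$ have mean number $O(n^{d-1})$.

By Fact 2.1, each $j$-dimensional class is created by a $j$-cell. Since the box is contractible, each reduced class is later killed by a $(j+1)$-cell. Therefore $\beta_j$ is Lipschitz, $\beta_d=0$, and
$$\beta_j(u)\le\min\Big\{\int_u^\infty c_j,\ \int_{-\infty}^uc_{j+1}\Big\}.\tag{6.1}$$
In particular, $\beta_j$ is integrable. Also, $\chi(u)=\int_u^\infty\sum_j(-1)^jc_j$. Together with $\mathbb E\det(vI-W)=H_d(v)$ from [2, Section 11.6], this gives (1.1).

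By dominated convergence, $c_j(v)=o(|v|^d\varphi(v))$ as $v\to+\infty$ if $j\ge1$, and as $v\to-\infty$ if $j\le d-1$. So (6.1) gives Statement 1.

Finally, let $B=[-n,n]^d$. By Alexander duality and Mayer–Vietoris, $b_k(\mathcal A_X(B;u))$ and $b_{d-1-k}(\mathcal A_{-X}(B;-u))$ differ by at most a constant plus the total Betti number of $\{x\in\partial B:X(x)\le u\}$. Applying Mayer–Vietoris and (2.2) to the faces of $B$ shows that this number has mean $O(n^{d-1})$. Since $-X$ has the law of $X$, Statement 2 follows. ∎

*Proof of Lemma 3.3.* Fix a cube $B$. By Alexander duality, $b_{d-1}(\mathcal A(B;u))$ almost surely equals the number of components $U$ of $\{X<u\}$ whose closure lies in the interior of $B$.

Mark each such component by the *top point* of $\overline U$. This is the point with the largest last coordinate, with ties broken lexicographically. Let $\nabla'$ denote differentiation in the first $d-1$ coordinates. At a top point, $X=u$, $\nabla'X=0$, $\partial_dX>0$ and $\nabla'^2X\ge0$.

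For a function $h$ with $h(x)=0$ and $\partial_dh(x)>0$, exactly one component of $\{h<0\}$ has $x$ in its closure. Let $T_x(h)$ be the event that $\partial_dh(x)>0$, that the closure of this component lies in the interior of $B$, and that its top point is $x$.

Given $X(x)=u$ and $\nabla'X(x)=0$, the field $X-u$ has the law of
$$h_u:=V-u\,\big(1-\rho(\cdot-x)\big),$$
where the field $V$ does not depend on $u$. Fact 2.2, applied to $(X-u,\nabla'X)$, gives
$$\frac{\mathbb E\,b_{d-1}(\mathcal A(B;u))}{\varphi(u)}=(2\pi)^{-\frac{d-1}2}\int_B\mathbb E\Big[\partial_dV(x)\,\det\big(\nabla'^2V(x)-uI\big)\,;\ T_x(h_u)\Big]dx .$$

Let $u<v$. Then $h_v\le h_u$, and the two functions have the same value and gradient at $x$. So the component of $\{h_u<0\}$ adjacent to $x$ is contained in that of $\{h_v<0\}$. Hence $T_x(h_v)\subset T_x(h_u)$.

On $T_x(h_v)$, we also have $0\le\nabla'^2V(x)-vI\le\nabla'^2V(x)-uI$, so the determinants are ordered in the same way. The integrand is therefore non-increasing in the level. Divide by the volume of $B$ and let $B$ grow. ∎

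*Proof of Proposition 3.4.* Let $S$ be a cube of side $\ell$ in the hyperplane $\{x_d=0\}$. Set
$$J_\delta:=\int g(u)\,\big[s_k(\mathcal A(S\times[0,\delta];u))-s_k(\mathcal A(S;u))\big]\,du .$$
Lemma 4.1 and stationarity give $\mathbb EJ_{\delta+\delta'}\ge\mathbb EJ_\delta+\mathbb EJ_{\delta'}$. Hence $\mathbb EJ_\ell/\ell\ge\mathbb EJ_\delta/\delta$ for $\delta=\ell/m$ and $m\in\mathbb N$. We compute the limit of the right side as $m\to\infty$.

*Almost sure limit.* Let $x_1,x_2,\dots$ be the outward critical points of $X$ on $S$. By Lemma A.3, their values are distinct. So there are $\epsilon_i\in\{0,\pm1\}$, determined by $X|_S$, such that for almost every $u$,
$$s_k(\mathcal A(S;u))=\sum_i\epsilon_i\,\mathbf 1[u\le X(x_i)].\tag{6.2}$$
By reflection symmetry, $Y:=\partial_dX|_S$ is independent of $X|_S$. In particular, $Y$ is almost surely non-zero at all critical points of $X$ on $S$.

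For small $\delta$, the slab therefore has critical points only on its top and bottom. By the implicit function theorem, its outward critical points correspond one-to-one to the $x_i$. The point corresponding to $x_i$ lies on the top if $Y(x_i)>0$, and on the bottom otherwise. Its value is $X(x_i)+\delta Y(x_i)^++O(\delta^2)$.

By Lemma 4.2, at each fixed non-critical level, the slab and $S$ have the same Betti numbers for small $\delta$. So the jumps of $s_k$ at the outward critical values of the slab are again the $\epsilon_i$. It follows that
$$J_\delta/\delta\to\sum_i\epsilon_i\,g(X(x_i))\,Y(x_i)^+\quad\text{almost surely.}$$

*Uniform integrability.* Apply Lemma 4.2 with $\eta=\delta\sup_{S\times[0,\delta]}|\partial_dX|$ and integrate over $u$. For $\delta\le1$, this gives
$$|J_\delta|/\delta\le C\,N_X(S\times[0,1])\sup_{S\times[0,1]}|\partial_dX|+C\,N_X(S\times\{\delta\})\sup_{S\times[\delta-1,\delta]}|\partial_dX| .$$
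Both terms are integrable by Fact 2.2, and the law of each does not depend on $\delta$. So the family $J_\delta/\delta$ is uniformly integrable.

*Conclusion.* Using the independence of $Y$, the identity $\mathbb E\,Y(x)^+=(2\pi)^{-1/2}$ and (6.2), we get
$$\frac{\mathbb EJ_\ell}{\ell}\ge(2\pi)^{-1/2}\,\mathbb E\sum_i\epsilon_i\,g(X(x_i))=(2\pi)^{-1/2}\int g'(u)\,\mathbb E\,s_k(\mathcal A(S;u))\,du .$$
Divide by $\ell^{d-1}$ and let $\ell\to\infty$. ∎

## 7. Discussion

We have proved the pointwise bound $\beta_k\ge|\chi|$ on $I_k$ only for $d\le4$ and for the two extreme degrees. We expect it to hold for all $k$ and $d$. The sum rule fixes the phase of $\nu_k$ only modulo $2\pi$, so a proof would need further information on where $\nu_k$ is located.

The measures $\nu_k$ have a natural interpretation, which we neither prove nor use. Differentiating (3.1) formally in $r$ suggests that
$$\mathcal L\tau_k(u)=\int_{\mathbb R^d}\Big(1-\rho(x)+\tfrac12\,x\cdot\nabla\rho(x)\Big)\,\Pi_k(x,u)\,dx .$$
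Here $\Pi_k(x,u)$ is the intensity of pairs of index-$k$ critical points, at level $u$ and displacement $x$, that close a $k$-cycle together although neither does so alone. The weight vanishes to fourth order at the origin, so $\nu_k$ should mainly register large cycles. The sum rule ties this measure to the zeros of $\chi$. This offers a mechanism for the observations of Bobrowski and Skraba [8], but turning it into a bound on percolation thresholds remains open.

Two further questions arise. Does Theorem 1.1 hold for the planar monochromatic wave, for which the weight above changes sign? And is there a sequence of fields, in growing dimension, for which the masses of the $\nu_k$ tend to one? For such fields, Theorem 1.3.3 would be asymptotically an equality.

## Appendix

**Lemma A.1.** *Under $A_0$, Assumption $A_2$ implies $A_1$.*

*Proof.* Restrict $\rho$ to a three-dimensional subspace containing $x$. The restriction has a rotation-invariant spectral measure. So $\rho(x)$ is a mixture of the functions $\sin(s|x|)/(s|x|)$, $s\ge0$.

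It thus suffices to show that $(r-\sin r)/r^3$ is non-increasing on $(0,\infty)$. Its derivative has the sign of $3\sin r-r(2+\cos r)$. This is non-positive, because $r-3\sin r/(2+\cos r)$ vanishes at $0$ and has derivative $(1-\cos r)^2/(2+\cos r)^2$. ∎

**Lemma A.2.** *The right side of (1.2) never vanishes, and $\chi=\Lambda\sin\theta$. The phase $\theta$ is a decreasing diffeomorphism from $\mathbb R$ onto $(0,d\pi)$, with $\theta(z_k)=k\pi$. For any distribution $T$ on $(0,d\pi)$,*
$$\mathcal L\big(\Lambda\cdot(T\circ\theta)\big)=\Lambda\,\theta'^2\cdot\big((T''+T)\circ\theta\big).$$

*Proof.* Let $y$ be the right side of (1.2). Then $\mathcal Ly$ is a multiple of $\int_0^\infty\partial_s(s^de^{-s^2/2-isu})\,ds=0$. Differentiating $\varphi(u)=\pi^{-1}\mathrm{Re}\int_0^\infty e^{-s^2/2-isu}ds$ a total of $d-1$ times gives $\mathrm{Im}\,y=\chi$. Integration by parts gives $\mathrm{Re}\,y\sim cu^{-d}$ as $|u|\to\infty$, with $c>0$.

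So the real and imaginary parts of $y$ are independent solutions of $\mathcal Ly=0$. Their Wronskian $\Lambda^2\theta'$ never vanishes, and $\tan\theta\to0$ at both ends of the line. Since $\chi$ is positive near $+\infty$ and has exactly $d-1$ zeros, the claims about $\theta$ follow.

Finally, the two sides of the last identity are second-order linear operators in $T$. They have the same leading coefficient, and both annihilate $\sin$ and $\cos$. Hence they agree. ∎

**Lemma A.3.** *Under $A_0$ and $A_2$, the critical values of $X$ on a box in a hyperplane are almost surely distinct.*

*Proof.* By Fact 2.2.1, applied to pairs of faces, it suffices to show that $(X(x)-X(y),\nabla X(x),\nabla X(y))$ is non-degenerate for $x\ne y$.

The support of the spectral measure contains a sphere of positive radius centred at the origin. A linear relation with real coefficients $(a,b,b')$ would give
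$$(a+ib\cdot\xi)\,e^{i\xi\cdot(x-y)}=a-ib'\cdot\xi$$
for all $\xi$ on this sphere. Parametrise a great circle through the direction of $x-y$ by $z=e^{it}$. On this circle, the exponential equals $e^{ic(z+1/z)}$ with $c\ne0$, which is not a rational function of $z$. So both affine functions vanish on the circle. These circles cover the sphere, and hence $a=0$ and $b=b'=0$. ∎
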